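\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=2.7cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\bbE}{{\mathbb E}}
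\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\LL}{{\mathsf L}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Optimal quenched CLT rates]{Optimal rates in the quenched CLT for random non-uniformly expanding transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the quenched Berry--Esseen theorem with the optimal rate $O(n^{-1/2})$, and the moderate deviations principle (MDP) at all scales, for random maps which expand on average, random Gibbs measures and H\"older observables whose norms are unbounded in the environment. We also determine exactly how much non-uniformity is allowed. If the environment mixes at rate $n^{-p}$ and the norm of the observable is in $L^p$, then the CLT holds for all such systems if and only if $p>3$, and the rate $O(n^{-1/2})$ holds for all of them if and only if $p>5$. In between we find the best exponent. Earlier results gave the rate $n^{-1/2+\delta(p)}$, where $\delta(p)\to0$ as $p\to\infty$. For $p>7$ and locally determined systems the rates are effective, and the exact rate under the deterministic normalization is $\sqrt{\ln\ln n/n}$.
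\end{abstract}
\maketitle

\section{Introduction}
Birkhoff sums of a uniformly expanding map share many properties with sums of independent random variables. In particular, they obey the central limit theorem (CLT) with the Berry--Esseen rate $O(n^{-1/2})$, see \cite{Na,GH}. When the law of motion changes with time, a single map has to be replaced by a composition of different ones. In a random dynamical system the changes are governed by a probability preserving map $\te$ on a space $(\Om,\cF,\bbP)$, and the orbits are generated by
$$
T_\om^n=T_{\te^{n-1}\om}\circ\cdots\circ T_{\te\om}\circ T_\om .
$$
Quenched limit theorems describe the sums $S_n^\om f=\sum_{j=0}^{n-1}f_{\te^j\om}\circ T_\om^j$ for a fixed typical $\om$.

If the expansion, the distortion and the norms of the $f_\om$ are controlled uniformly in $\om$, then the classical theory carries over. We refer to \cite{DFGV,DrH,HK} for random maps, to \cite{HafT} for random towers with uniform exponential tails, to \cite{DH} for non-random sequences of maps and to \cite{HPW} for Markov chains in random environment. Without uniformity less is known. Kifer \cite{Ki98} proved the CLT by inducing on a set of good environments, and a scaling condition on the observable is used in \cite{DS}. Explicit conditions on the maps were given by Hafouta in \cite{Adv} and, in much greater generality, in \cite{Haf}. More recent work includes a CLT based on mixing of all orders \cite{Auer}, suboptimal rates based on the two point motion \cite{BH}, effective ergodicity under a random Doeblin condition \cite{Haf26} and Wasserstein bounds by Stein's method \cite{HL}.

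The results closest to ours are those of \cite{Haf}, where the non-uniformity is measured by one parameter $p$. The environment mixes at rate $n^{-p}$, and the norms of the maps, the potentials and the observables are in $L^p$. It is proved there that the self normalized CLT holds with rate $O(n^{-1/2+\delta(p)})$ and that the MDP holds at the scales $a_n=o(n^{1/2-\delta(p)})$, where $\delta(p)\to0$ as $p\to\infty$. For smooth maps an effective version is obtained, with the same type of loss. It is also suggested there that the rate $O(n^{-1/2})$ should not be expected, since neither the summands nor the mixing times are bounded. To the best of our knowledge the loss has not been removed since.

In this paper we show that there is no loss at all once $p>5$, and that $5$ is the exact threshold (Theorems \ref{BE} and \ref{Sharp}). For $3<p\leq5$ the best exponent is $\frac32-\frac6{p+1}$, and for $p\leq3$ the CLT can fail. The MDP holds in the whole range $a_n=o(n^{1/2})$ whenever $p>3$ (Theorem \ref{MDP}). For $p>7$ we obtain effective optimal rates, together with the exact size of the error under the normalization by $\sqrt n$ (Theorem \ref{Eff}). Our hypotheses are also weaker than those of \cite{Haf}. The maps only have to expand on average, the norm of the potential only needs some positive moment, and no moments of the degree or of the covering time are required. In an iid environment we recover the classical moment conditions: two moments of $\|f_\om\|$ for the CLT and the MDP, and three for the Berry--Esseen theorem (Corollary \ref{iid}).

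\medskip
\noindent\textbf{Outline of the proof.}
Like Kifer \cite{Ki98} and Hafouta \cite{Haf}, we induce on a set of good environments. A Harnack inequality shows that the transfer operators contract uniformly between visits to this set, so only the induced observables are unbounded. In \cite{Haf} the complex operators are perturbed on a disc whose radius is dictated by the largest induced observable, and this is one source of the loss. We instead decide separately for each frequency $z$ which blocks are small. Along runs of small blocks we use a perturbative recursion whose errors add up in $\ell^3$. Each remaining block is estimated crudely, and its cost is absorbed by its own cubic term. The outcome is a bound by a Lyapunov ratio (Theorem \ref{Gen}), valid over any ergodic base. For independent summands this is Esseen's bound, and estimates of this kind for inhomogeneous Markov chains go back to Statulevi\v{c}ius \cite{Sta}. The ergodic theorem then controls the ratio, provided the gaps between the visits have enough moments. Mixing is needed only for this and, in Theorem \ref{Eff}, for the fluctuations of the variance. Finally, a renewal environment shows that the Lyapunov ratio is attained.

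\section{Preliminaries and main results}
\subsection{Limit theorems}
Let $\Om=\Om_0^\bbZ$, let $\te$ be the left shift and let $\bbP$ be a $\te$-invariant probability measure. We write $L^q=L^q(\bbP)$. Let $\cF_{a,b}$ be generated by the coordinates $\om_j$, $a\leq j\leq b$, and put $\cF_r=\cF_{-r,r}$. Let $\alpha(n)$ and $\psi_U(n)$ be the least nonnegative numbers such that
$$
|\bbP(A\cap B)-\bbP(A)\bbP(B)|\leq\alpha(n),\qquad \bbP(A\cap B)\leq(1+\psi_U(n))\bbP(A)\bbP(B)
$$
for all $A\in\cF_{-\infty,0}$ and $B\in\cF_{n,\infty}$. Fix $p>0$. The following condition implies ergodicity.

\begin{assumption}\label{Mix}
Either $\alpha(n)=O(n^{-p})$ or $\psi_U(n)\to0$.
\end{assumption}

The maps are essentially those of \cite[Section 4.1]{Haf}, with finite degree. Let $(\cX,d)$ be a Polish metric space of diameter at most $1$, let $\cE_\om\subset\cX$ be random compact sets and let $T_\om:\cE_\om\to\cE_{\te\om}$ be continuous surjections such that every point has at most $D_\om\in\bbN$ preimages. All random objects are assumed to be jointly measurable. Fix a H\"older exponent $\ka\in(0,1]$ and a random variable $\xi_\om\in(0,1]$, and call $x,x'\in\cE_\om$ \emph{close} if $d(x,x')\leq\xi_\om$. We assume that there are random variables $\rho_\om>0$ and $m_\om\in\{0,1,2,\dots\}$ with the following properties.
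\begin{itemize}
\item[(E1)] If $x,x'\in\cE_{\te\om}$ are close, then there is a bijection $y\mapsto y'$ from $T_\om^{-1}\{x\}$ to $T_\om^{-1}\{x'\}$ such that $y,y'$ are close and $d^\ka(y,y')\leq\rho_\om d^\ka(x,x')$.
\item[(E2)] $T_\om^{m_\om}$ maps every closed ball of radius $\xi_\om$ in $\cE_\om$ onto $\cE_{\te^{m_\om}\om}$.
\end{itemize}
For a function $g$ on $\cE_\om$ let $v(g)$ be the supremum of $|g(x)-g(x')|/d^\ka(x,x')$ over close pairs $x\neq x'$, and set $\|g\|=\|g\|_\infty+v(g)$. Let $\phi_\om$ and $f_\om$ be real random functions, and take random variables
$$
H_\om\geq\max(1,\|\phi_\om\|),\qquad F_\om\geq\|f_\om\|.
$$
Throughout the paper we suppose that
\begin{equation}\label{Stand}
\ln H,\ \ln\rho\in L^1,\qquad \bbE[\ln\rho]<0,\qquad \inf_\om\rho_\om>0 .
\end{equation}
The last requirement can always be arranged by increasing $\rho$ slightly.

Let $\cL_\om g(x)=\sum_{T_\om y=x}e^{\phi_\om(y)}g(y)$. The Gibbs measures are $\mu_\om=h_\om\nu_\om$, where $\cL_\om h_\om=\la_\om h_{\te\om}$, $\cL_\om^*\nu_{\te\om}=\la_\om\nu_\om$ and $\nu_\om(h_\om)=1$, see \cite{Ki08,MSU}. As our integrability conditions are weak, we include their construction in Section \ref{Gibbs}.

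We call $Y\in L^1$ \emph{approximable} if $\|Y-\bbE[Y|\cF_r]\|_{L^1}=O(r^{-p})$. Sums and Lipschitz functions of approximable variables are approximable.

\begin{assumption}\label{Approx}
We have $\rho,H\in L^\delta$ for some $\delta>0$, and the variables $\ln\rho$, $\ln H$, $\min(m,k)$ and $\min(D,k)$, $k\in\bbN$, are approximable. If $m\equiv0$ then nothing is required of $D$.
\end{assumption}

\begin{remark}
Both classes in \cite[Section 2]{Haf} satisfy these conditions with the same $p$, with $H$ an affine function of the H\"older norm of $\phi_\om$ used there.

(i) A $C^2$ local diffeomorphism $T_\om$ of a closed connected Riemannian manifold is a covering map. Lifting a shortest path from $x$ to $x'$ gives (E1) for all pairs of points. After rescaling the metric we can thus take $\xi=1$, $m=0$ and $\rho_\om=\max(\frac12,\sup\|(DT_\om)^{-1}\|)^\ka$. The potential $-\ln|\det DT_\om|$ gives the absolutely continuous equivariant measures.

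(ii) Consider a random subshift of finite type whose matrices have no zero rows or columns. Take $d(x,y)=e^{-\min\{i\geq0:\,x_i\neq y_i\}}$, which dominates a multiple of the metric in \cite{Haf}. Then $\xi=e^{-1}$, $\rho=e^{-\ka}$, $D_\om$ is the size of the alphabet and $m_\om$ is the time needed for the product of the matrices to become positive. The approximation of the level sets of $m$ assumed in \cite{Haf} makes $\min(m,k)=\sum_{j<k}\bbI(m>j)$ approximable.
\end{remark}

We view $S_n^\om f$ as a random variable on $(\cE_\om,\mu_\om)$. Put $\bar f_\om=f_\om-\mu_\om(f_\om)$, $\bar S_n^\om=S_n^\om\bar f$, $\Sigma_{\om,n}=\|\bar S_n^\om\|_{L^2(\mu_\om)}$ and
$$
\Delta_{\om,n}=\sup_{t\in\bbR}\left|\mu_\om\{\bar S_n^\om\leq t\Sigma_{\om,n}\}-\Phi(t)\right|,
$$
where $\Phi$ is the standard normal distribution function. Let $\tau(\om,x)=(\te\om,T_\om x)$ and $\mu=\int\mu_\om\, d\bbP(\om)$. We say that $\bar f$ is a \emph{coboundary} if $\bar f=g\circ\tau-g$, $\mu$-a.s., for some measurable $g$.

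In Theorems \ref{BE}, \ref{MDP} and \ref{Eff} we assume that $F\in L^{p_1}$ for some $p_1\in(1,\infty]$. All the thresholds are expressed through the number
$$
s=s(p,p_1)=\frac{p+1}{1+p/p_1}.
$$
Thus $s=(p+1)/2$ when $p_1=p$, as in \cite{Haf}, and $s=p+1$ when $F$ is bounded.

\begin{theorem}\label{BE}
Let Assumptions \ref{Mix} and \ref{Approx} hold and suppose $s>2$. Then $\Sigma_{\om,n}^2/n$ converges a.s.\ to a constant $\sigma^2$, which vanishes if and only if $\bar f$ is a coboundary. When $s>3$ this happens if and only if $\bar f$ is an $L^2(\mu)$ coboundary. If $\sigma>0$ then for $\bbP$-a.a.\ $\om$:
\begin{itemize}
\item[(i)] when $s>3$ we have $\Delta_{\om,n}=O(n^{-1/2})$;
\item[(ii)] when $2<s\leq3$ we have $\Delta_{\om,n}=O(n^{-(\frac32-\frac3s)+\ve})$ for every $\ve>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{MDP}
Let Assumptions \ref{Mix} and \ref{Approx} hold, and suppose $s>2$ and $\sigma>0$. Then for $\bbP$-a.a.\ $\om$, every sequence $a_n\to\infty$ with $a_n=o(\sqrt n)$ and every Borel set $\Gamma\subset\bbR$, the variables $W_n=\bar S_n^\om/(\sigma a_n\sqrt n)$ satisfy
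$$
-\inf_{x\in\Gamma^o}\frac{x^2}2\leq\liminf_{n\to\infty}\frac{\ln\mu_\om\{W_n\in\Gamma\}}{a_n^2}\leq\limsup_{n\to\infty}\frac{\ln\mu_\om\{W_n\in\Gamma\}}{a_n^2}\leq-\inf_{x\in\overline\Gamma}\frac{x^2}2 .
$$
\end{theorem}

\begin{corollary}\label{iid}
Suppose that the $\om_j$ are iid, that $\rho,H,D$ and $F$ depend only on $\om_0$, that $\{m\leq k\}\in\cF_{0,k-1}$ for all $k$ and that $\rho,H\in L^\delta$ for some $\delta>0$. Suppose that $\bar f$ is not a coboundary. If $F\in L^2$ then the CLT and the conclusion of Theorem \ref{MDP} hold. If $F\in L^3$ then $\Delta_{\om,n}=O(n^{-1/2})$ a.s.
\end{corollary}

Next we turn to effective rates and to the deterministic normalization. Let
$$
\tilde\Delta_{\om,n}=\sup_{t\in\bbR}\left|\mu_\om\{\bar S_n^\om\leq t\sigma\sqrt n\}-\Phi(t)\right|,\qquad \LL(n)=\ln\ln(n+16).
$$

\begin{theorem}\label{Eff}
Suppose that $\cE_\om=\cX$ and that $T_\om,\phi_\om,f_\om$ depend only on $\om_0$. Assume that $\alpha(n)=O(n^{-p})$, that Assumption \ref{Approx} holds, that $s>4$ and that $\sigma>0$. Then there is a random variable $K_*$, which is in $L^r$ for all $r<(2/p+3/p_1)^{-1}$, such that a.s.\ for all $n\geq1$,
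$$
\Delta_{\om,n}\leq K_*(\om)n^{-1/2},\qquad \tilde\Delta_{\om,n}\leq K_*(\om)\sqrt{\LL(n)/n}.
$$
Moreover, there is a constant $\varsigma\geq0$ such that a.s.
$$
\limsup_{n\to\infty}\sqrt{\frac n{\ln\ln n}}\;\tilde\Delta_{\om,n}=\frac{\varsigma}{2\sigma^2\sqrt{\pi e}} .
$$
\end{theorem}

The constant $\varsigma$ is defined in Section \ref{EffSec}. It is positive already for a uniform Bernoulli measure and $f_\om(x)=c(\om_0)g(x_0)$, with $g$ non-constant, iid $\om_j$ and a bounded non-constant $|c|$. So the factor $\sqrt{\ln\ln n}$ cannot be removed. The next result shows that none of the three thresholds can be lowered or attained.

\begin{theorem}\label{Sharp}
Let $p>0$ and $p_1\in(1,\infty]$. In each of the cases below there is a system on the full shift on two symbols such that $\alpha(n)=O(n^{-p})$, the functions $\phi_\om,f_\om$ depend only on $\om_0$, the norm $\|\phi_\om\|$ has all moments, $\|f_\om\|\in L^{p_1}$, $\bar f$ is not a coboundary, and a.s.:
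\begin{itemize}
\item[(i)] if $s\leq2$, then $\limsup_n\Delta_{\om,n}>0$;
\item[(ii)] if $2<s\leq3$, then $\sigma>0$ and $\limsup_nn^{\frac32-\frac3s}\Delta_{\om,n}=\infty$;
\item[(iii)] if $s\leq4$, then $\sigma>0$ and $\limsup_n\sqrt{n/\ln\ln n}\,\tilde\Delta_{\om,n}=\infty$.
\end{itemize}
\end{theorem}

These examples also satisfy the assumptions of \cite[Section 2.1]{Haf}. They show that the thresholds are sharp for our class as a whole. We do not claim that they are sharp within the smooth maps or under the condition $\psi_U(n)\to0$, nor that the integrability of $K_*$ is optimal. Note also that Theorem \ref{Eff} needs a rate of mixing.

\subsection{A Lyapunov bound over an ergodic base}\label{GenSec}
In this subsection $\te$ can be any invertible ergodic probability preserving map, and we only assume (E1), (E2) and \eqref{Stand}. For a fixed $\om$ we write $T_j,\rho_j,H_j,\mu_j,\dots$ for $T_{\te^j\om},\rho_{\te^j\om},H_{\te^j\om},\mu_{\te^j\om},\dots$. For $i\leq j$ put $T_{i,j}=T_{j-1}\circ\cdots\circ T_i$ and $\rho_{i,j}=\rho_i\cdots\rho_{j-1}$, and use the same notation for compositions of operators. Let
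$$
Q_j=\sum_{i<j}H_i\rho_{i,j},\qquad\text{so that}\qquad Q_{j+1}=\rho_j(Q_j+H_j).
$$
The series converges a.s.\ by \eqref{Stand}. Given an integer $M\geq0$ and $K\geq1$, call the time $j$ \emph{good} if
\begin{equation}\label{Good}
m_{j-M}\leq M,\qquad Q_{j-M},\,Q_j\leq K,\qquad H_i,\,D_i\leq K\ \text{ for }j-M\leq i<j .
\end{equation}
Let $G$ be the set of $\om$ for which $0$ is good. Fix $M$ and $K$ with $\bbP(G)>0$, which is always possible. Denote the good times by $\cdots<n_{-1}<n_0\leq0<n_1<\cdots$, and let $N(i,j)$ be the number of good times in $(i,j]$. Set
$$
\ell=n_1-n_0,\qquad b_i=\sum_{n_i\leq j<n_{i+1}}F_j,\qquad b_{i,n}=\sum_{j\in[n_i,n_{i+1})\cap[0,n)}F_j .
$$

\begin{theorem}\label{Gen}
(i) There is a constant $C$, which depends only on $M$ and $K$, such that a.s.\ for all $n$ with $\Sigma_{\om,n}>0$,
\begin{equation}\label{Lyap}
\Delta_{\om,n}\leq C\,\Sigma_{\om,n}^{-3}\sum_ib_{i,n}^3 .
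\end{equation}

(ii) Suppose $\int_Gb_0^2\,d\bbP<\infty$. Then $\Sigma^2_{\om,n}/n$ converges a.s.\ to a constant $\sigma^2$, and $\sigma=0$ if and only if $\bar f$ is a coboundary. If $\sigma=0$ and $\int_G(b_0^3+\ell^3)d\bbP<\infty$, then $\bar f$ is an $L^2(\mu)$ coboundary. If $\sigma>0$, then the conclusion of Theorem \ref{MDP} holds.

(iii) Suppose $\sigma>0$ and $\int_Gb_0^r\,d\bbP<\infty$. Then a.s.\ $\Delta_{\om,n}=o(n^{3/r-3/2})$ if $2\leq r<3$, and $\Delta_{\om,n}=O(n^{-1/2})$ if $r=3$.
\end{theorem}

The CLT under a second moment condition on the induced observable is in the spirit of \cite{Ki98}. The main points here are the rates and the MDP.

\section{Auxiliary results: the frequency of good times}
In this section Assumptions \ref{Mix} and \ref{Approx} are in force.

\begin{lemma}\label{LD}
Let $Y\geq0$ be approximable, with $\bbE[e^{\delta Y}]<\infty$ for some $\delta>0$. Then for all $\ve>0$ and $q<p$, and for either choice of sign,
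$$
\bbP\Big(\sup_{k\geq n}\frac1k\sum_{j=1}^kY\circ\te^{\pm j}>\bbE Y+\ve\Big)=O(n^{-q}).
$$
\end{lemma}
\begin{proof}
Since $Y\geq0$ the sums increase with $k$. By a union bound along a geometric sequence with ratio close to $1$, and by stationarity, it is enough to treat the single average $\bar Y_n=n^{-1}\sum_{j<n}Y\circ\te^j$. Take a small $\zeta>0$ and let $r=[n^{1-\zeta}]$. By monotonicity again we may increase $n$ to the next multiple $3rJ$ of $3r$. Then $J\asymp n^\zeta$.

Let $Y'=\min(\bbE[Y|\cF_r],\ln^2n)$. Then $\bbE Y'\leq\bbE Y$ and $\|Y-Y'\|_{L^1}=O(r^{-p})$. By the Markov inequality $\bbP(|\bar Y_n-\bar Y_n'|>\ve/2)=O(r^{-p})$, so it remains to bound $\bbP(\bar Y_n'>\bbE Y+\ve/2)$. Now $\bar Y'_n$ is the average of $3r$ shifts of
$$
Z=J^{-1}\sum_{i<J}Y'\circ\te^{3ri},
$$
and so $\bbE\Theta(\bar Y_n')\leq\bbE\Theta(Z)$ for every convex $\Theta$. The summands of $Z$ depend on blocks of coordinates which are at distance at least $r$ from each other.

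Suppose that $\alpha(r)=O(r^{-p})$, and take $\Theta(x)=(x-\bbE Y')^{2k}$. Expand $\Theta(Z)$ into products of centered summands. There are $O(J^k)$ products in which every index is repeated. Any other product has expectation at most $8\alpha(r)\ln^{4k}n$ in absolute value. This follows by applying the inequality $|\mathrm{Cov}(U,U')|\leq4\alpha(r)\|U\|_\infty\|U'\|_\infty$ (\cite[Theorem A.5]{HH}) on both sides of an index which is not repeated. Hence $\bbE\Theta(Z)\leq C_k(J^{-k}+\alpha(r))\ln^{4k}n$, and we take $k$ with $\zeta k>p$.

Suppose that $\psi_U(r)\to0$. Fix $\la>0$ with $\bbE e^{\la Y}\leq e^{\la(\bbE Y+\ve/4)}$ and take $\Theta(x)=e^{\la Jx}$. The inequality defining $\psi_U$ extends to nonnegative functions, so by Jensen's inequality $\bbE\Theta(Z)\leq((1+\psi_U(r))\bbE e^{\la Y})^J$. The probability in question is therefore $O(e^{-cJ})$.

In both cases the lemma follows by taking $\zeta$ small.
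\end{proof}

\begin{proposition}\label{Freq}
There are $M$, $K$ and $c>0$ such that $\bbP(N(0,n)\leq cn)=O(n^{-q})$ for all $q<p$. Consequently $\ell\in L^q$ for all $q<p$.
\end{proposition}
\begin{proof}
Choose $C_0$ so large that $Y=\ln\rho+\ln(1+H/C_0)$ has negative mean $-2\chi$. By \eqref{Stand} we have $Y\geq-K_0$ for some $K_0>0$, and Lemma \ref{LD} applies to $Y+K_0$. Let $X_j=\ln^+(Q_j/C_0)$. Since $Q_{j+1}\leq\rho_j\max(Q_j,C_0)(1+H_j/C_0)$, we have
$$
X_{j+1}\leq(X_j+Y_j)^+\qquad\text{and}\qquad X_{j+1}\leq X_j+Y_j+K_0\bbI(Q_{j+1}\leq C_0).
$$
The first inequality, a Lindley type recursion, also holds when the series $Q_j$ is restricted to $i\geq-k$. Iterating it from time $-k$ and letting $k\to\infty$ gives $X_0\leq\sup_{k\geq0}\sum_{j=-k}^{-1}Y_j$. Summing the second inequality, we get
$$
K_0\,\#\{1\leq j\leq n:Q_j\leq C_0\}\geq-\sup_{k\geq0}\sum_{j=-k}^{n-1}Y_j .
$$
By Lemma \ref{LD}, outside a set of probability $O(n^{-q})$ the right hand side is at least $\chi n$. Put $c_0=\chi/K_0$.

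Choose $M$ with $\bbP(m>M)<c_0/8$. Then choose an integer $K_1\geq2$ such that
$$
Z=\bbI(D>K_1)+(\ln H+\ln^+\rho)/\ln K_1
$$
satisfies $M\,\bbE Z<c_0/8$. (If $m\equiv0$ we take $M=0$ and $Z$ is not needed.) Note that $Z\geq1$ whenever $\max(D,H,\rho)>K_1$. Apply Lemma \ref{LD} to $\bbI(m>M)$ and to $Z$. Outside a set of probability $O(n^{-q})$, at most $c_0n/4$ times $j\in[1,n]$ have $m_j>M$, and at most $c_0n/4$ have $Z_i\geq1$ for some $i\in[j,j+M)$. So at least $c_0n/2$ times $j\in[1,n]$ satisfy $Q_j\leq C_0$, $m_j\leq M$ and $D_i,H_i,\rho_i\leq K_1$ for $j\leq i<j+M$. For such $j$ the recursion for $Q$ bounds $Q_{j+M}$ in terms of $C_0,K_1$ and $M$. Hence $j+M$ is good for a suitable $K$, which proves the first claim. The second follows from $\bbP(\ell>2n)\leq2\bbP(N(0,n)=0)$.
\end{proof}

\section{Real Ruelle--Perron--Frobenius rates along good times}\label{RPFSec}
In this section and the next we work in the setting of Section \ref{GenSec} with a fixed typical $\om$. The constants depend only on $M$ and $K$. Let $\cB_j$ be the space of complex functions on $\cE_j$ with $\|g\|<\infty$, and let $\cU_j$ be the set of positive functions $u$ with $v(\ln u)\leq Q_j$.

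\subsection{Distortion}
Let $i\leq j$ and let $x,x'\in\cE_j$ be close. Iterating (E1) pairs their preimages $y,y'$ under $T_{i,j}$, in such a way that $T_{i,k}y$ and $T_{i,k}y'$ are close and $d^\ka(T_{i,k}y,T_{i,k}y')\leq\rho_{k,j}d^\ka(x,x')$ for $i\leq k\leq j$. For a function $g$ on $\cE_i$ let $v_{i,j}(g)$ be the supremum of $|g(y)-g(y')|/d^\ka(x,x')$ over all such pairs, and put $\|g\|_{i,j}=\|g\|_\infty+v_{i,j}(g)$. This norm is submultiplicative, and
\begin{equation}\label{vij}
v_{i,j}(g\circ T_{i,k})\leq\rho_{k,j}v(g)\leq Q_jv(g)\qquad(g\in\cB_k,\ i\leq k<j).
\end{equation}
Comparing the weights of paired preimages we get, for positive $u$,
\begin{equation}\label{Dist}
v(\ln\cL_{i,j}u)\leq\rho_{i,j}v(\ln u)+\sum_{i\leq k<j}H_k\rho_{k,j}=Q_j+\rho_{i,j}\big(v(\ln u)-Q_i\big).
\end{equation}
In particular $\cL_{i,j}\cU_i\subset\cU_j$. For $u\in\cU_i$ define the Markov operator
$$
P_{i,j}g=\cL_{i,j}(ug)/\cL_{i,j}u .
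$$
We have $P_{i,j}=P_{k,j}P_{i,k}$ if $P_{k,j}$ is defined using $\cL_{i,k}u$. Write $P_{i,j}g(x)=\sum_y\pi(y)g(y)$. The same comparison gives $|\ln\pi(y)-\ln\pi(y')|\leq2Q_jd^\ka(x,x')$, and hence $\sum_y|\pi(y)-\pi(y')|\leq4Q_jd^\ka(x,x')$. Therefore
\begin{equation}\label{LY}
v(P_{i,j}g)\leq v_{i,j}(g)+4Q_j\|g\|_\infty .
\end{equation}
Finally, since $\rho_k\leq Q_{k+1}/(1+Q_k)$, for $i<j$ we have
\begin{equation}\label{rho}
\rho_{i,j}\leq Q_j\prod_{i<k<j}\frac{Q_k}{1+Q_k}.
\end{equation}

\subsection{Contraction}
Write $\osc g=\sup g-\inf g$. Let $j$ be good, and let $w$ be a positive function on $\cE_{j-M}$ with $v(\ln w)\leq a$. By (E2), every point of $\cE_j$ has a preimage which is close to a maximum point of $w$. Thus \eqref{Good} gives $e^{-a-MK}\sup w\leq\cL_{j-M,j}w\leq K^Me^{MK}\sup w$, and so
\begin{equation}\label{Harn}
\osc\ln\cL_{j-M,j}w\leq a+C .
\end{equation}
We deduce contraction from this Harnack inequality by the classical oscillation argument of Moser \cite{Mo}.

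\begin{proposition}\label{Contr}
There are $C>0$ and $\eta\in(0,1)$ such that for all $i\leq j$, $u\in\cU_i$ and real $g\in\cB_i$ we have $\osc(P_{i,j}g)\leq C\eta^{N(i,j)}\|g\|$. If $j$ is good, then also $v(P_{i,j}g)\leq C\eta^{N(i,j)}\|g\|$.
\end{proposition}
\begin{proof}
Let $j$ be good, let $N(i,j)>M$ and write $P=P_{i,j}$. Suppose first that $g\geq0$, and take $\ve>\rho_{i,j-M}v(g)$. By \eqref{Dist}, both $w=\cL_{i,j-M}u$ and $w=\cL_{i,j-M}(u(g+\ve))$ satisfy $v(\ln w)\leq K+1$. Hence by \eqref{Harn},
$$
\sup Pg+\ve\leq R_0(\inf Pg+\ve)
$$
for a constant $R_0>1$. For a general real $g$, apply this to $g-\inf g$ and to $\sup g-g$, and add the results. With $\eta_0=(R_0-1)/(R_0+1)$ we obtain
$$
\osc Pg\leq\eta_0\big(\osc g+2\rho_{i,j-M}v(g)\big).
$$
Applying \eqref{LY} to $g-\inf g$ gives $v(Pg)\leq\rho_{i,j}v(g)+4K\osc g$. By \eqref{rho}, both $\rho_{i,j}$ and $\rho_{i,j-M}$ are at most $K(K/(K+1))^{N(i,j)-M-1}$. So there is a constant $N_0$ such that, if $N(i,j)\geq N_0$, the seminorm
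$$
[g]=\osc g+\frac{1-\eta_0}{8K}\,v(g)
$$
satisfies $[Pg]\leq\frac{1+\eta_0}2[g]$.

Now let $j$ be good and $i<j$. If $N(i,j)\geq N_0$, split $(i,j]$ into $[N(i,j)/N_0]$ intervals, each ending at a good time and containing at least $N_0$ good times, and iterate. If $N(i,j)<N_0$, use \eqref{vij} and \eqref{LY}. This proves both estimates. For a general $j$, stop at the last good time in $(i,j]$, if there is one, and note that Markov operators do not increase the oscillation.
\end{proof}

\subsection{The Gibbs measures}\label{Gibbs}
We claim that for $u,u'\in\cU_i$,
\begin{equation}\label{Ratio}
\osc\ln\big(\cL_{i,j}u'/\cL_{i,j}u\big)\leq C\eta^{N(i,j)}\qquad\text{if }N(i,j)>M.
\end{equation}
Indeed, let $r_k=\cL_{i,k}u'/\cL_{i,k}u$ and let $t$ be the first good time with $t\geq i+M$. Then $t\leq j$, $v(\ln r_t)\leq2K$, and $\osc\ln r_t\leq C$ by \eqref{Harn}. Hence $\|r_t\|\leq C\inf r_t$. Since $r_j=P_{t,j}r_t$ and $\inf r_j\geq\inf r_t$, the claim follows from Proposition \ref{Contr}.

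By \eqref{Ratio}, the functions $\cL_{i,j}\one/\sup\cL_{i,j}\one$ converge uniformly as $i\to-\infty$ to some $h_j\in\cU_j$, and $\cL_jh_j=\la_jh_{j+1}$ for some $\la_j>0$. Let
$$
L_jg=\cL_j(h_jg)/(\la_jh_{j+1}).
$$
Then $L_{i,j}$ is the operator $P_{i,j}$ with $u=h_i$. By Proposition \ref{Contr}, $L_{i,j}g$ converges uniformly to a constant $\mu_i(g)$ as $j\to\infty$. This defines probability measures $\mu_i$, and they form the only family satisfying $L_i^*\mu_{i+1}=\mu_i$. After a normalization, $h_i$ and $\nu_i=h_i^{-1}\mu_i$ are the usual eigenfunctions and eigenmeasures, so the $\mu_i$ are the Gibbs measures of \cite{Haf}. We have $\mu_i(g\cdot g'\circ T_{i,j})=\mu_j(g'L_{i,j}g)$, and for $g\in\cB_i$,
\begin{equation}\label{RPF}
\begin{split}
\|L_{i,j}g-\mu_i(g)\|_\infty&\leq C\eta^{N(i,j)}\|g\|\quad\text{for all }j\geq i,\\
\|L_{i,j}g-\mu_i(g)\|&\leq C\eta^{N(i,j)}\|g\|\quad\text{for all good }j\geq i .
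\end{split}
\end{equation}

\section{Sequences of complex transfer operators}\label{Complex}
\subsection{The blocks}
Fix $J_0$ such that $C\eta^{J_0}\leq\frac14$ in \eqref{RPF}. Given $n$, put $t_k=n_{kJ_0}$ and take $J$ with $t_J\geq n$. For $0\leq k<J$ define
$$
A_k=L_{t_k,t_{k+1}},\qquad U_k=\sum_{j\in[t_k,t_{k+1})\cap[0,n)}\bar f_j\circ T_{t_k,j},\qquad \beta_k=\sum_{kJ_0\leq i<(k+1)J_0}b_{i,n},
$$
and write $\hat\mu_k=\mu_{t_k}$. Note that the first and the last block are kept whole, and it is the observable that is truncated. Then $\hat\mu_k(U_k)=0$, and $\|A_kg\|\leq\frac14\|g\|$ whenever $\hat\mu_k(g)=0$. By \eqref{vij} and \eqref{LY},
\begin{equation}\label{Alg}
\|A_kg\|\leq C\|g\|_{t_k,t_{k+1}}\leq CK\|g\|,\qquad\|U_k\|_{t_k,t_{k+1}}\leq2K\beta_k .
\end{equation}
For complex $z$ let $A_{k,z}g=A_k(e^{zU_k}g)$, and put $\ve_k=|z|\beta_k$. For an interval of integers $I=[a,a')$ let $A_{I,z}=A_{a'-1,z}\cdots A_{a,z}$, and let $\sigma_I^2$ be the variance of $\sum_{k\in I}U_k\circ T_{t_0,t_k}$ under $\hat\mu_0$. By equivariance,
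$$
\mu_\om(e^{z\bar S_n^\om})=\hat\mu_J(A_{[0,J),z}\one)\qquad\text{and}\qquad\sigma_{[0,J)}=\Sigma_{\om,n}.
$$
Since the norm $\|\cdot\|_{t_k,t_{k+1}}$ is submultiplicative, \eqref{Alg} shows that $E_k=A_{k,z}-A_k$ satisfies
\begin{equation}\label{Pert}
\|E_k\|\leq C\ve_k,\qquad\|E_k\one-zA_kU_k\|\leq C\ve_k^2\qquad\text{if }\ve_k\leq1 .
\end{equation}
For real $t$ we have $\|e^{itU_k}\|_{t_k,t_{k+1}}\leq1+2K|t|\beta_k$. Thus, with no smallness assumption,
\begin{equation}\label{Crude}
\|A_{k,it}\|\leq C(1+|t|\beta_k).
\end{equation}

\subsection{Runs of small blocks}
\begin{lemma}\label{Run}
There is a constant $\ve_*\in(0,1)$ with the following property. Let $\ve_k\leq\ve_*$ for all $k\in I=[a,a')$, and let $\hat\mu_a(w)=0$ and $\|w\|\leq\frac12$. Then
$$
A_{I,z}(\one+w)=\exp\big(\tfrac12z^2\sigma_I^2+\cR\big)(\one+w'),
$$
where $\hat\mu_{a'}(w')=0$, $\|w'\|\leq\frac12$ and $|\cR|\leq C(\|w\|+\sum_{k\in I}\ve_k^3)$.
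\end{lemma}
\begin{proof}
Starting from $w_a=w$, define recursively
$$
\gamma_k=\hat\mu_k\big(e^{zU_k}(\one+w_k)\big),\qquad\gamma_k(\one+w_{k+1})=A_{k,z}(\one+w_k),
$$
so that $\hat\mu_k(w_k)=0$ for all $k$. Let $x_k=\|w_k\|$. As long as $x_k\leq\frac12$, we have
\begin{equation}\label{gam}
\gamma_k-1=\hat\mu_k\big(\tfrac12z^2U_k^2+zU_kw_k\big)+O\big(\ve_k^2(\ve_k+x_k)\big)=O\big(\ve_k(\ve_k+x_k)\big).
\end{equation}
Moreover, $\gamma_kw_{k+1}=A_kw_k+E_k(\one+w_k)-(\gamma_k-1)$. If $\ve_*$ is small, it follows by induction that $|\gamma_k-1|\leq\frac12$ and
\begin{equation}\label{xk}
x_{k+1}\leq\tfrac12x_k+C\ve_k\leq\tfrac12 .
\end{equation}
Next we compare $w_k$ with its linearization. Let $g_a=0$, $g_{k+1}=A_k(g_k+U_k)$ and $r_k=w_k-zg_k$. Then $\hat\mu_k(r_k)=0$ and
$$
r_{k+1}=A_kr_k+(E_k\one-zA_kU_k)+E_kw_k-(\gamma_k-1)(\one+w_{k+1}).
$$
So by \eqref{Pert} and \eqref{gam}, the norms $y_k=\|r_k\|$ satisfy $y_a=x_a$ and
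\begin{equation}\label{yk}
y_{k+1}\leq\tfrac14y_k+C\ve_k(\ve_k+x_k).
\end{equation}
By \eqref{gam},
$$
\ln\gamma_k=\tfrac12z^2\hat\mu_k(U_k^2+2U_kg_k)+O\big(\ve_ky_k+\ve_k^2(\ve_k+x_k)\big),
$$
and by duality $\sum_{k\in I}\hat\mu_k(U_k^2+2U_kg_k)=\sigma_I^2$. It remains to sum the errors. Let $\epsilon=(\sum_{k\in I}\ve_k^3)^{1/3}$. Young's inequality for convolutions with a geometric sequence, applied to \eqref{xk} and \eqref{yk}, gives
$$
\|x\|_{\ell^3(I)}\leq C(x_a+\epsilon),\qquad\|y\|_{\ell^{3/2}(I)}\leq C\big(x_a+\epsilon(x_a+\epsilon)\big).
$$
By H\"older's inequality the errors add up to at most $C(\epsilon^3+x_a(\epsilon+\epsilon^2))\leq C'(\epsilon^3+x_a)$.
\end{proof}

\subsection{Estimates at all frequencies}
Let $\Upsilon(x)=\min(x^2,x^3)$ and $\Psi(z)=\sum_k\Upsilon(|z|\beta_k)$. Since $\Upsilon$ is increasing and $\Upsilon(J_0x)\leq J_0^3\Upsilon(x)$,
\begin{equation}\label{Psi}
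\Psi(z)\leq J_0^3\sum_i\Upsilon(|z|b_{i,n}).
\end{equation}

\begin{proposition}\label{Key}
Write $S=\bar S_n^\om$ and $\Sigma=\Sigma_{\om,n}$.
\begin{itemize}
\item[(i)] If $|z|\max_k\beta_k\leq\ve_*$, then $\mu_\om(e^{zS})=\exp(\frac12z^2\Sigma^2+\cR)$ with $|\cR|\leq C\Psi(z)$.
\item[(ii)] For every real $t$ we have $|\mu_\om(e^{itS})|\leq C\exp(-\frac12t^2\Sigma^2+C\Psi(t))$.
\item[(iii)] For every real $t$ we have $|\ln\mu_\om(e^{tS})-\frac12t^2\Sigma^2|\leq C(1+\Psi(t))$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (i) is Lemma \ref{Run} with $I=[0,J)$ and $w=0$. For the other parts let $z=it$ or $z=t$, and let $\cK=\{k:\ve_k>\ve_*\}$. The complement of $\cK$ in $[0,J)$ consists of at most $|\cK|+1$ maximal intervals $I$, and
\begin{equation}\label{Absorb}
\sum_{k\in\cK}(1+\ve_k+\ve_k^2)+\sum_{k\notin\cK}\ve_k^3\leq C\Psi(t).
\end{equation}

We first compare the variances. By \eqref{Alg} and the contraction of the $A_k$, the covariance of the $j$-th and the $k$-th block, $j\leq k$, is $O(4^{-(k-j)}\beta_j\beta_k)$. Only pairs for which $[j,k]$ meets $\cK$ contribute to $\Sigma^2-\sum_I\sigma_I^2$. Hence, by the Cauchy--Schwarz inequality,
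$$
t^2\Big|\Sigma^2-\sum_I\sigma_I^2\Big|\leq C\sum_{l\in\cK}\Big(\sum_k4^{-|k-l|}\ve_k\Big)^2\leq C\sum_{l\in\cK}\sum_k4^{-|k-l|}\ve_k^2\leq C\sum_{l\in\cK}\ve_l^2 .
$$
In the last step we used $\ve_k\leq\ve_l$ for the terms with $k\notin\cK$, and we summed first over $l$ for the terms with $k\in\cK$. By \eqref{Absorb} it is thus enough to prove (ii) and (iii) with $\sum_I\sigma_I^2$ in place of $\Sigma^2$.

Let $I=[a,a')$ be one of the intervals. Any $g$ with $\|g\|\leq1$ can be written as $(\hat\mu_a(g)-4)\one+4(\one+w)$, where $w=(g-\hat\mu_a(g))/4$. So Lemma \ref{Run} gives
$$
\|A_{I,it}\|\leq C\exp\Big(-\tfrac12t^2\sigma_I^2+C\sum_{k\in I}\ve_k^3\Big).
$$
Multiplying these bounds and the bounds \eqref{Crude} for $k\in\cK$, and using \eqref{Absorb}, we get (ii).

For $z=t$ the operators are positive. Lemma \ref{Run} with $w=0$ gives
$$
\big\|\ln A_{I,t}\one-\tfrac12t^2\sigma_I^2\big\|_\infty\leq C\Big(1+\sum_{k\in I}\ve_k^3\Big),
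$$
while $\|\ln A_{k,t}\one\|_\infty\leq2\ve_k$ for $k\in\cK$. By positivity these pointwise bounds multiply under composition, and (iii) follows from \eqref{Absorb}.
\end{proof}

\section{CLT rates and MDP: proofs of Theorems \ref{BE}, \ref{MDP} and \ref{Gen}}
\subsection{Proof of Theorem \ref{Gen} (i)}
Let $\Lambda=\Sigma^{-3}\sum_k\beta_k^3$ and $\varphi(t)=\mu_\om(e^{itS/\Sigma})$. Then $\Psi(t/\Sigma)\leq|t|^3\Lambda$ and $\max_k\beta_k\leq\Sigma\Lambda^{1/3}$. If $|t|\leq\ve_*\Lambda^{-1/3}$, then Proposition \ref{Key} (i) gives
\begin{equation}\label{CF}
|\varphi(t)-e^{-t^2/2}|\leq C\Lambda|t|^3e^{-t^2/4}.
\end{equation}
If $\ve_*\Lambda^{-1/3}<|t|\leq c/\Lambda$ and $c$ is a small constant, then Proposition \ref{Key} (ii) gives $|\varphi(t)|\leq Ce^{-t^2/4}$. Since now $\Lambda|t|^3\geq\ve_*^3$, \eqref{CF} holds again. By Esseen's inequality \cite[Ch.~XVI.3]{Fe},
$$
\Delta_{\om,n}\leq C\int_{|t|\leq c/\Lambda}\frac{|\varphi(t)-e^{-t^2/2}|}{|t|}\,dt+C\Lambda\leq C'\Lambda .
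$$
Finally, $\sum_k\beta_k^3\leq J_0^2\sum_ib_{i,n}^3$. \qed

\subsection{Proof of Theorem \ref{Gen} (ii) and (iii)}
We use Kac's formula $\bbE Z=\int_G\sum_{0\leq j<n_1}Z\circ\te^j\,d\bbP$. Under $\bbP(\cdot|G)$ the sequence $(b_i)$ is stationary and ergodic. Since $b_i(\om)=b_i(\te^{n_0}\om)$ and $\te^{n_0}\om\in G$, almost sure statements about this sequence also hold under $\bbP$. Note that $b_{i,n}\leq b_i$, and that $b_{i,n}=0$ unless $0\leq i<n$.

\emph{The variance.} For $i\leq j$ let $c_{i,j}=\mu_j(\bar f_jL_{i,j}\bar f_i)$. By \eqref{RPF},
\begin{equation}\label{cov}
|c_{i,j}|\leq C\eta^{N(i,j)}F_iF_j .
\end{equation}
Define
$$
V=c_{0,0}+2\sum_{i<0}c_{i,0},\qquad R=2\sum_{i<0\leq j}|c_{i,j}|,\qquad B=\sum_{k\geq0}\eta^kb_{-k}.
$$
Then $B\in L^2(G)$ and $\sum_{0\leq j<n_1}|V_j|\leq Cb_0B$, so $V\in L^1$ by Kac's formula. Also $R\leq CB\sum_{k\geq0}\eta^kb_k<\infty$ a.s. Expanding the square gives
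\begin{equation}\label{Var}
\Big|\Sigma_{\om,n}^2-\sum_{j=0}^{n-1}V_j\Big|\leq R .
\end{equation}
Hence $\Sigma_{\om,n}^2/n\to\sigma^2:=\bbE V$ a.s.

\emph{The rates.} If $\int_Gb_0^r\,d\bbP<\infty$, then a.s.\ $\sum_{i<n}b_i^r=O(n)$ and $\max_{i<n}b_i=o(n^{1/r})$. So $\sum_{i<n}b_i^3$ is $O(n)$ when $r=3$ and $o(n^{3/r})$ when $2\leq r<3$. Part (iii) now follows from \eqref{Lyap}. The case $r=2$ gives the CLT.

\emph{Coboundaries.} If $\bar f$ is a coboundary, then the sums $\bar S_n^\om$ are tight under $\mu$, and the CLT rules out $\sigma>0$. For the converse let $g_\om=\sum_{i<0}L_{i,0}\bar f_i$. By \eqref{RPF}, $\|g_j\|_\infty\leq CB$ for $0\leq j<n_1$. Since $g_{\te\om}=L_\om(\bar f_\om+g_\om)$, the function $Y_\om=\bar f_\om+g_\om-g_{\te\om}\circ T_\om$ satisfies
$$
\mu_\om(Y_\om^2)=V(\om)+\mu_\om(g_\om^2)-\mu_{\te\om}(g_{\te\om}^2).
$$
Apply Kac's formula. The last two terms telescope and contribute nothing, because $\mu_\om(g_\om^2)$ is integrable on $G$ and the return map preserves $\bbP|_G$. Thus $\mu(Y^2)=\sigma^2$, and if $\sigma=0$ then $\bar f=g\circ\tau-g$. Moreover $\mu(g^2)\leq C\int_G\ell B^2d\bbP$, which is finite when $\ell,b_0\in L^3(G)$.

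\emph{Moderate deviations.} Fix $t\in\bbR$ and let $z_n=ta_n/(\sigma\sqrt n)$, so that $z_n\to0$. By Proposition \ref{Key} (iii) and \eqref{Psi},
$$
\Big|\frac{1}{a_n^2}\ln\mu_\om(e^{z_n\bar S_n^\om})-\frac{t^2\Sigma_{\om,n}^2}{2\sigma^2n}\Big|\leq\frac C{a_n^2}+\frac{Ct^2}{\sigma^2}\cdot\frac1n\sum_{i<n}b_i^2\min(1,|z_n|b_i).
$$
By the ergodic theorem, outside a null set which does not depend on $(a_n)$ or $t$, the upper limit of the last average is at most $\bbE[b_0^2\min(1,\delta b_0)|G]$ for every rational $\delta>0$. So the average tends to $0$, and $a_n^{-2}\ln\mu_\om(e^{ta_n^2W_n})\to t^2/2$. The MDP follows from the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. \qed

\subsection{Proofs of Theorems \ref{BE} and \ref{MDP} and of Corollary \ref{iid}}
Take $M$ and $K$ from Proposition \ref{Freq}. By H\"older's inequality and Kac's formula,
$$
\int_Gb_0^r\,d\bbP\leq\int_G\ell^{r-1}\sum_{0\leq j<n_1}F_j^r\,d\bbP=\bbE[\ell^{r-1}F^r].
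$$
This is finite if $(r-1)/p+r/p_1<1$, that is, if $r<s$. If $s>3$ then $p>2$, and so $\int_G\ell^3d\bbP=\bbE[\ell^2]<\infty$. Theorems \ref{BE} and \ref{MDP} now follow from Theorem \ref{Gen}.

In the circumstances of Corollary \ref{iid}, Assumptions \ref{Mix} and \ref{Approx} hold for every $p$, so $\ell$ has all moments. Whether $j$ is good depends only on the coordinates $\om_i$, $i<j$. Hence $\bbI_G\bbI(n_1>j)(F_j-\bbE F)$, $j\geq0$, is a martingale difference sequence, whose sum is $\bbI_G(b_0-\ell\,\bbE F)$. For $r=2,3$, Rosenthal's inequality \cite[Theorem 2.12]{HH} gives $\int_Gb_0^r\,d\bbP\leq C\,\bbE[F^r]\int_G\ell^r d\bbP$, and Theorem \ref{Gen} applies. \qed

\section{Effective CLT rates: proof of Theorem \ref{Eff}}\label{EffSec}
We keep $M$ and $K$ from Proposition \ref{Freq}. By that proposition and H\"older's inequality, if $1\leq r<p_1/2$ and $\zeta<p(1/r-2/p_1)$, then
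\begin{equation}\label{Hold}
\big\|\eta^{N(k,k+n)}F_iF_j\big\|_{L^r}=O(n^{-\zeta})\qquad\text{uniformly in }i,j,k .
\end{equation}

\subsection{Local approximation of the variance}
\begin{lemma}\label{Loc}
Let $r$ and $\zeta>1$ be as in \eqref{Hold}. There are $\cF_n$-measurable variables $V^{(n)}$ such that $\|V-V^{(n)}\|_{L^r}=O(n^{1-\zeta})$ and $\|V^{(n)}\|_{L^{p_1/2}}=O(n)$.
\end{lemma}
\begin{proof}
Fix $x_*\in\cX$ and consider the probability measure $g\mapsto\cL_{-n,n}g(x_*)/\cL_{-n,n}\one(x_*)$, which depends only on $\om_{-n},\dots,\om_{n-1}$. For $-n/2\leq i\leq0$ let $c^{(n)}_i$ be the covariance of $f_i\circ T_{-n,i}$ and $f_0\circ T_{-n,0}$ under this measure, and let $V^{(n)}=c^{(n)}_0+2\sum_{-n/2\leq i<0}c_i^{(n)}$. The second claim is clear, since $|c_i^{(n)}|\leq2F_iF_0$.

The integral of a function $\psi\circ T_{-n,i}$ equals $L_{i,n}(u\psi)(x_*)/L_{i,n}u(x_*)$, where $u=\cL_{-n,i}\one/h_i$. By \eqref{Ratio} it differs from $L_{i,n}\psi(x_*)$ by at most $C\eta^{N(-n,i)}\|\psi\|_\infty$. (This is trivial when $N(-n,i)\leq M$.) Take $\psi=f_i\cdot f_0\circ T_{i,0}$. By \eqref{vij} and \eqref{LY}, at the first positive good time $n_1$ we have $\|L_{i,n_1}\psi\|\leq CF_iF_0$. So by \eqref{RPF},
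$$
|L_{i,n}\psi(x_*)-\mu_i(\psi)|\leq C\eta^{N(0,n)}F_iF_0 ,
$$
which is trivial when $n_1>n$. The two factors of $\psi$ are treated in the same way. Therefore
$$
|c_i^{(n)}-c_{i,0}|\leq CF_iF_0\big(\eta^{N(-n,-[n/2])}+\eta^{N(0,n)}\big).
$$
Sum over $i$, use \eqref{cov} for $i<-n/2$, and apply \eqref{Hold}.
\end{proof}

Let $\cG_k=\cF_{-\infty,k}$ and $d_k=\bbE[V|\cG_k]-\bbE[V|\cG_{k-1}]$. We now verify Hannan's condition \cite{Han}.

\begin{lemma}\label{Hannan}
For $2<r<s/2$ we have $V-\sigma^2=\sum_{k\in\bbZ}d_k$ and $\sum_{k\in\bbZ}\|d_k\|_{L^r}<\infty$.
\end{lemma}
\begin{proof}
The inequality $r<s/2$ is equivalent to $p(1/r-2/p_1)>2-1/r$. So we can take $\zeta>2-1/r$ in Lemma \ref{Loc}, which gives $\|V-\bbE[V|\cG_n]\|_{L^r}=O(n^{1-\zeta})$. By McLeish's inequality \cite[Lemma 2.1]{McL},
$$
\big\|\bbE[V^{(n)}|\cG_{-2n}]-\bbE V^{(n)}\big\|_{L^r}\leq6\,\alpha(n)^{1/r-2/p_1}\|V^{(n)}\|_{L^{p_1/2}}=O(n^{1-\zeta}).
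$$
Hence also $\|\bbE[V|\cG_{-n}]-\sigma^2\|_{L^r}=O(n^{1-\zeta})$, and the first claim follows. As $r\geq2$, Burkholder's inequality gives $\sum_{k\in I}\|d_k\|_{L^r}^r\leq C\|\sum_{k\in I}d_k\|_{L^r}^r$ for every interval $I$. By H\"older's inequality,
$$
\sum_{n<|k|\leq2n}\|d_k\|_{L^r}=O(n^{1-1/r}n^{1-\zeta}),
$$
which is summable along the powers of $2$.
\end{proof}

\subsection{The law of the iterated logarithm for the variance}
For a function $Z$ on $\Om$ let $S_nZ=\sum_{j<n}Z\circ\te^j$ and $\cM(Z)=\sup_{n\geq1}|S_nZ|/\sqrt{n\LL(n)}$. Maximal inequalities like the next one, and their use under Hannan's condition, appear in \cite{Cu}. We include a proof of the version that we need.

\begin{lemma}\label{Max}
Let $r>2$ and $1\leq r'<r$. If $Z\in L^r$ is $\cG_k$-measurable and $\bbE[Z|\cG_{k-1}]=0$, then $\|\cM(Z)\|_{L^{r'}}\leq C_{r,r'}\|Z\|_{L^r}$.
\end{lemma}
\begin{proof}
Assume $\|Z\|_{L^r}=1$, and let $Y=Z^2+\bbE[Z^2|\cG_{k-1}]$. By the maximal ergodic theorem, $Y_*=\sup_n(S_nY/n)^{1/2}$ satisfies $\|Y_*\|_{L^r}\leq C_r$. Since $e^{x-x^2/2}\leq1+x+x^2/2$, the process $\exp(\la S_nZ-\frac12\la^2S_nY)$ is a supermartingale for every real $\la$ (see \cite{BT}). Hence
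$$
\bbP\Big(\max_{n\leq2^i}|S_nZ|>a,\ Y_*\leq y\Big)\leq2\exp\big(-a^2/(2^{i+1}y^2)\big).
$$
Take $a^2=u^22^{i-1}\LL(2^{i-1})$ and sum over $i\geq0$. For $u\geq4y$ we get $\bbP(\cM(Z)>u,\,Y_*\leq y)\leq Ce^{-u^2/(8y^2)}$. The choice $y=u^{1-\delta}$ gives $\bbP(\cM(Z)>u)\leq C_{r,\delta}u^{-r(1-\delta)}$ for every $\delta\in(0,1)$.
\end{proof}

By Lemmata \ref{Hannan} and \ref{Max}, $\cM(V-\sigma^2)\in L^r$ for all $r<s/2$. Define
$$
d=\sum_{k\in\bbZ}d_k\circ\te^{-k},\qquad\varsigma=\|d\|_{L^2}.
$$
Then $d$ is $\cG_0$-measurable, $\bbE[d|\cG_{-1}]=0$ and $V-\sigma^2-d=\sum_k(d_k-d_k\circ\te^{-k})$. Each term of this series is an $L^2$ coboundary, so its ergodic sums are $o(\sqrt n)$ a.s. By Lemma \ref{Max}, the maximal function $\cM$ of the sum over $|k|>k_0$ tends to $0$ in $L^1$ as $k_0\to\infty$. Hence $S_n(V-\sigma^2)=S_nd+o(\sqrt{n\LL(n)})$ a.s. By \eqref{Var} and Stout's law of the iterated logarithm for stationary ergodic martingale differences \cite{St},
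\begin{equation}\label{LIL}
\limsup_{n\to\infty}\frac{|\Sigma_{\om,n}^2-n\sigma^2|}{\sqrt{n\ln\ln n}}=\sqrt2\,\varsigma\qquad\text{a.s.}
\end{equation}
In the example following Theorem \ref{Eff}, $V$ is a multiple of $c(\om_0)^2$ and $\varsigma^2=\mathrm{Var}(V)>0$.

\subsection{Completion of the proof}
Let $r_*=(2/p+3/p_1)^{-1}$. Then $1<r_*<s/2$. Let $1<r<r_*$. In \eqref{Hold} we can take $\zeta>2$, and so $R\in L^r$ by \eqref{cov}. Thus $K_1=\cM(V-\sigma^2)+R$ is in $L^r$, and by \eqref{Var},
$$
|\Sigma_{\om,n}^2-n\sigma^2|\leq K_1\sqrt{n\LL(n)} .
$$
By H\"older's inequality, $\sum_ib_{i,n}^3\leq S_n(\ell^2F^3)\leq nK_2$, where $K_2=\sup_nS_n(\ell^2F^3)/n$. Since $\ell^2F^3\in L^r$, the maximal ergodic theorem gives $K_2\in L^r$.

Put $a=\Sigma_{\om,n}/(\sigma\sqrt n)$. By the triangle inequality and Taylor's formula, when $|a^2-1|\leq\frac12$ we have
\begin{equation}\label{Comp}
\Big|\tilde\Delta_{\om,n}-\frac{|a^2-1|}{2\sqrt{2\pi e}}\Big|\leq\Delta_{\om,n}+C(a^2-1)^2 ,
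\end{equation}
where we used $\sup_tt\Phi'(t)=(2\pi e)^{-1/2}$. If $K_1\sqrt{\LL(n)/n}\leq\sigma^2/2$, then \eqref{Lyap} and \eqref{Comp} give
$$
\Delta_{\om,n}\leq CK_2n^{-1/2},\qquad\tilde\Delta_{\om,n}\leq C(K_1+K_2)\sqrt{\LL(n)/n}.
$$
Otherwise $\sqrt n\leq C(1+K_1)\ln(2+K_1)$, and we bound both distances by $1$. So we can take $K_*=C(K_2+(1+K_1)\ln(2+K_1))$. The last assertion of the theorem follows from \eqref{LIL}, \eqref{Comp} and $\Delta_{\om,n}=O(n^{-1/2})$. \qed

\section{Optimality: proof of Theorem \ref{Sharp}}
\subsection{A renewal environment}
Let $\pi_k=c\,k^{-p-2}$, $k\geq1$, be a probability vector, with mean $\bar k$ and tails $\bar\pi_i=\sum_{k>i}\pi_k=O(i^{-p-1})$. Let $(\om_j)$ be the stationary Markov chain on $\{(k,i):0\leq i<k\}$ which moves from $(k,i)$ to $(k,i+1)$ if $i<k-1$, and from $(k,k-1)$ to $(k',0)$ with probability $\pi_{k'}$. It cuts $\bbZ$ into blocks.

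We claim that $\alpha(n)=O(n^{-p})$. Let $u_n$ be the probability that a block starts at time $n$, given that one starts at time $0$. By the renewal theorem with remainder (\cite{Ro}, see also \cite[Theorem 1.1]{Go}), the tail bound on $\bar\pi_i$ gives $u_n=1/\bar k+O(n^{-p})$. So the total variation distance to stationarity $n$ steps after the start of a block is at most
$$
\sum_{i\leq n}|u_{n-i}-1/\bar k|\,\bar\pi_i+\sum_{i>n}\bar\pi_i=O(n^{-p}).
$$
Under stationarity, the probability that no block starts in $(0,n/2]$ is also $O(n^{-p})$. The claim follows from the Markov property.

Let $T_\om$ be the shift on $\{1,2\}^{\{0,1,\dots\}}$. Let $\varpi=(\frac13,\frac23)$ and $g=\bbI_{\{1\}}-\frac13$, so that $\varpi(g)=0$ and $\varpi(g^3)>0$. For $\om_0=(k,i)$ put $\ve_\om=1/k$ if $i<k-1$ and $\ve_\om=1$ if $i=k-1$. Define
$$
e^{\phi_\om(x)}=\ve_\om\varpi(x_0)+(1-\ve_\om)\bbI(x_0=x_1),\qquad f_\om(x)=a(k)g(x_0),\qquad a(k)=\frac{k^{p/p_1}}{(\ln ek)^{1/s}} .
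$$
The stationary probability of being in a block of length $k$ is proportional to $k^{-p-1}$. Hence $\|\phi_\om\|=O(\ln 3k)$ has all moments, and $\|f_\om\|\in L^{p_1}$ because $s<p_1$.

We have $\cL_\om\one=\one$. By the uniqueness in Section \ref{Gibbs}, $\mu_\om$ is the law of the reversible Markov chain $(x_j)$ with marginals $\varpi$ which is resampled from $\varpi$ between times $j$ and $j+1$ with probability $\ve_{\te^j\om}$, and stays put otherwise. Different blocks are therefore independent. Inside a block of length $k$, for $j_1\leq j_2\leq j_3$,
\begin{align*}
\mu_\om\big(g(x_{j_1})g(x_{j_3})\big)&=(1-1/k)^{j_3-j_1}\varpi(g^2),\\
\mu_\om\big(g(x_{j_1})g(x_{j_2})g(x_{j_3})\big)&=(1-1/k)^{j_3-j_1}\varpi(g^3),
\end{align*}
and $(1-1/k)^{j_3-j_1}\geq1/e$.

Let $0<t_0<t_1<\cdots$ be the positive starting times of the blocks. The lengths $k_i=t_i-t_{i-1}$, $i\geq1$, are iid with law $\pi$. Put $B_i=k_ia(k_i)$, and let $B_0$ be $t_0$ times the amplitude of the block containing $0$. Then $\bar S^\om_{t_i}=Z_0+\dots+Z_i$, where under $\mu_\om$ the $Z_j$ are independent and centered, and
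\begin{equation}\label{Zj}
|Z_j|\leq B_j,\qquad\mu_\om(Z_j^2)\geq cB_j^2,\qquad\mu_\om(Z_j^3)\geq cB_j^3 .
\end{equation}
The blocks of length one contribute an unbounded number of iid non-degenerate summands. So $\mu_\om\{|\bar S_n^\om|\leq C\}\to0$ for every $C$, and $\bar f$ is not a coboundary.

Since $B_i^s=k_i^{p+1}/\ln(ek_i)$, we have $\bbP(B_1^s>x)\asymp1/(x\ln x)$. Let $y_i=i\,(\ln\ln i)(\ln\ln\ln i)$. By the Borel--Cantelli lemma, a.s.
\begin{equation}\label{io}
B_i^s>y_i\quad\text{infinitely often}.
\end{equation}
If $s>2$ then $\bbE B_1^2<\infty$. In that case, a.s.\ $\Sigma_{\om,t_i}^2\asymp i\asymp t_i$ and $\max_{j\leq i}B_j=o(\sqrt i)$. In particular $\sigma>0$.

An example for larger values of $p$ and $p_1$ is also an example for smaller ones, and $s$ is continuous and increasing in both. So it is enough to prove (i) for $s=2$ and (iii) for $s=4$.

\subsection{Proof of (ii)}
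Let $\Sigma=\Sigma_{\om,t_i}$ and $\Lambda=\Sigma^{-3}\sum_{j\leq i}B_j^3$. Since $\max_{j\leq i}B_j=o(\Sigma)$, we have $\Lambda\to0$ and $\Sigma^{-4}\sum_{j\leq i}B_j^4=o(\Lambda)$. By independence and Taylor's formula, uniformly in $|t|\leq1$,
$$
\mu_\om\big(\sin(t\bar S_{t_i}^\om/\Sigma)\big)=-\frac{t^3e^{-t^2/2}}{6\Sigma^3}\sum_{j\leq i}\mu_\om(Z_j^3)+o(\Lambda).
$$
Take a nonzero smooth $\chi\geq0$ with compact support in $(0,1)$, and let $\psi(x)=\int\chi(t)\sin(tx)\,dt$. This is an odd Schwartz function, so its Gaussian mean is $0$. Integrating by parts and using \eqref{Zj}, for large $i$ we get
$$
\Delta_{\om,t_i}\int|\psi'|\geq\big|\mu_\om\big(\psi(\bar S_{t_i}^\om/\Sigma)\big)\big|\geq c\Lambda\geq c'(\om)\,i^{-3/2}B_i^3 .
$$
Now (ii) follows from \eqref{io}, since $y_i/i\to\infty$. \qed

\subsection{Proof of (iii)}
Let $s=4$. Then $\bbE k_1^2<\infty$, so $k_i=o(\sqrt i)$ a.s. The increment of $\Sigma_{\om,n}^2-n\sigma^2$ between $t_{i-1}$ and $t_i$ is $\mu_\om(Z_i^2)-\sigma^2k_i$. By \eqref{Zj} and \eqref{io} it exceeds $c\sqrt{y_i}$ infinitely often. Hence
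$$
\limsup_{n\to\infty}\frac{|\Sigma_{\om,n}^2-n\sigma^2|}{\sqrt{n\ln\ln n}}=\infty .
$$
Since $\Delta_{\om,n}=O(n^{-1/2})$ by Theorem \ref{BE}, the claim follows from \eqref{Comp}. \qed

\subsection{Proof of (i)}
Let $s=2$. We show that infinitely often a single block dominates all the previous ones, a phenomenon known for nonnegative iid variables with infinite mean from the work of Kesten \cite{Ke}. Fix $\delta\in(0,1)$ and let
$$
\Gamma_i=\{B_i^2>y_i\},\qquad\Gamma_i'=\{B_1^2+\dots+B_{i-1}^2\leq\delta y_i\}.
$$
Since $\bbE\min(B_1^2,x)=O(\ln\ln x)$, the Markov inequality gives $1-\bbP(\Gamma_i')\leq i\,\bbE\min(B_1^2,y_i)/(\delta y_i)\to0$. The event $\Gamma_i'$ is independent of $(\Gamma_j)_{j\geq i}$. Decomposing according to the last $i\in[i_0,i_1]$ for which $\Gamma_i$ occurs, we get
$$
\bbP\Big(\bigcup_{i_0\leq i\leq i_1}(\Gamma_i\cap\Gamma_i')\Big)\geq\inf_{i\geq i_0}\bbP(\Gamma_i')\cdot\bbP\Big(\bigcup_{i_0\leq i\leq i_1}\Gamma_i\Big).
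$$
Let $i_1\to\infty$ and then $i_0\to\infty$. By \eqref{io}, $\Gamma_i\cap\Gamma_i'$ occurs infinitely often a.s. As $\delta$ is arbitrary, a.s.\ there is a subsequence along which $\sum_{j<i}B_j^2=o(B_i^2)$. By \eqref{Zj}, along this subsequence $\bar S_{t_i}^\om/\Sigma_{\om,t_i}$ is the sum of a uniformly bounded variable and a variable which tends to $0$ in $L^2(\mu_\om)$. So it does not converge in law to a normal variable. \qed

\end{document}
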